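\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.4in,left=1in,right=1in]{geometry}
\usepackage{indentfirst}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\yg}{Y(\mathfrak{g})}
\newcommand{\ysl}{Y(\mathfrak{sl}_2)}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\bf Local Weyl modules and cyclicity for Yangians via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that an ordered tensor product of fundamental representations of the Yangian $\yg$ which satisfies the cyclicity condition of Tan and Guay is a local Weyl module. Their cyclicity theorem and their description of all local Weyl modules follow together, for every simple Lie algebra $\g$. The proof removes one tensor factor at a time by duality. It uses no dimension formula, no character of a fundamental representation and no cyclicity theorem in rank one. When $\g$ is classical, we obtain the explicit form of the condition by solving a system of linear equations.
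\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. The finite-dimensional irreducible representations of its Yangian $\yg$ are classified by tuples of polynomials \cite{Dr}. The fundamental representations $V_a(\omega_i)$ are those of total degree one, and all the others occur as subquotients of the tensor products
$$L=V_{a_1}(\omega_{b_1})\otimes\ldots\otimes V_{a_k}(\omega_{b_k}).$$
Two questions about $L$ are basic. When is it a highest weight representation? When is it the largest finite-dimensional one with its highest weight, that is, the local Weyl module?

For quantum affine algebras, the first question goes back to T. Akasaka and M. Kashiwara \cite{AK} and was studied in \cite{Ch,FM,Ka,VV}. Weyl modules were introduced by V. Chari and A. Pressley \cite{CP4}. Their identification with tensor products was deduced in \cite{CM} from deep results of H. Nakajima.

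For Yangians, Y. Tan and N. Guay proved a sufficient condition for $L$ to be highest weight \cite[Theorem 5.2]{TG}. For classical $\g$ they made it explicit, and they showed that each local Weyl module is a suitably ordered $L$ \cite[Theorems 5.17 and 5.24]{TG}. Their proof of cyclicity follows \cite{Ch}: it applies a cyclicity theorem for $\ysl$ repeatedly, comparing the coproducts of $\yg$ and of its rank one subalgebras. Their proof of universality compares dimensions, using K. Naoi's formula for current algebras \cite{Na} and the characters of the fundamental modules. Tan \cite{Ta} later replaced the explicit computations by a braid group action and treated exceptional types. S. Gautam and C. Wendlandt \cite{GW} expressed the condition through poles and Baxter polynomials, again by means of Chari's argument; the two forms agree by \cite{FWW}. All the proofs of universality that we know rest on an upper bound for the dimension obtained from another theory.

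In this paper, both questions are answered by one argument. Let $V$ be the first factor of $L$, and consider the natural map $W(\pi)\to V\otimes W(\pi')$. The cyclicity condition says that a certain interval of $\ell$-weights contains no dominant element except $\pi$. This forces the cokernel to vanish. After tensoring with the dual of $V$, the same fact allows us to lift a highest weight vector, and the lift gives an inverse map.

The tools are known, and we prove most of them in the form we need. Lemma \ref{right} is the right-negativity argument of E. Frenkel and E. Mukhin \cite{FM}. Lemma \ref{shift} is the Yangian form of a result of Mukhin and C. Young \cite{MY}. Lemma \ref{tensor} is due to H. Knight \cite{Kn} and, in the quantum affine case, to Chari \cite{Ch}. The product formula in Proposition \ref{extremal} corresponds to the factorization of Baxter polynomials in \cite{FWW}, and the system \eqref{system} to the use of the $q$-Cartan matrix in \cite{GW}. Recognizing a Weyl module by the vanishing of homomorphisms and extensions is an idea found in \cite{CFK} for map algebras. The step which we have not found in the literature is Proposition \ref{key}.

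In Section 2, we collect the standard facts that we use. In Section 3, we study $\ell$-weights and define the sets $S(i,j)$ which express the cyclicity condition. In Section 4, we prove the main result, see Theorem \ref{main}. In Section 5, on which that proof does not depend, we compute the sets $S(i,j)$ for classical $\g$ and deduce the irreducibility criterion. One set printed in \cite{TG} has to be corrected, see Remark \ref{compare}.

\section{Yangians and their finite-dimensional representations}

Let $I=\{1,\ldots,l\}$ index the simple roots $\alpha_i$ and fundamental weights $\omega_i$ of $\g$. Normalize the invariant form so that short roots have squared length $2$. Put $d_i=(\alpha_i,\alpha_i)/2\in\{1,2,3\}$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$.

\begin{definition}
The Yangian $Y=\yg$ has generators $x^\pm_{i,r}$, $h_{i,r}$ $(i\in I$, $r\geq0)$ and the following relations, in which $b=\pm(\alpha_i,\alpha_j)/2$:
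\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad [h_{i,0},x^\pm_{j,s}]=2b\,x^\pm_{j,s},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=b\,(h_{i,r}x^\pm_{j,s}+x^\pm_{j,s}h_{i,r}),\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=b\,(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}),\\
\operatorname{Sym}_{r_1,\ldots,r_m}[x^\pm_{i,r_1},[\ldots,[x^\pm_{i,r_m},x^\pm_{j,s}]\ldots]]=0\qquad(i\neq j,\ m=1-a_{ij}).
\end{gather*}
\end{definition}

Set $h_i(u)=1+\sum_r h_{i,r}u^{-r-1}$ and $x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r-1}$. The relations between the $h$'s and the $x$'s can be written as
\begin{equation}\label{hx}
h_i(u)\big((u-b)x^\pm_{j,s}-x^\pm_{j,s+1}\big)=\big((u+b)x^\pm_{j,s}-x^\pm_{j,s+1}\big)h_i(u).
\end{equation}

The following facts can be found in \cite[Chapter 12]{CP2}. If $Y^\pm$ and $H$ are the subalgebras generated by the $x^\pm_{i,r}$ and by the $h_{i,r}$, then $Y=Y^-HY^+=Y^+HY^-$. Giving $x^\pm_{i,r}$ and $h_{i,r}$ degree $r$ defines a filtration with $\operatorname{gr}Y\cong U(\g[t])$, whose degree zero part is $U(\g)$. The generators with index $i$ generate a subalgebra $Y_i\cong\ysl$, in which $h_i(d_iu)$ plays the role of $h(u)$. Replacing $u$ by $u-a$ in all the series defines an automorphism $\tau_a$. Finally, $Y$ is a Hopf algebra with bijective antipode $\mathcal S$. We write $Y_\beta$ for its subspace of weight $\beta$.

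\begin{proposition}[Proposition 2.8, \cite{CP1}; in this form, Lemma 2.5, \cite{HZ}]\label{Delta}
With $\beta$ running over the nonempty sums of simple roots,
\begin{align*}
\Delta(h_i(u))&\equiv h_i(u)\otimes h_i(u)&&\text{modulo }\textstyle\sum_\beta Y_{-\beta}\otimes Y_\beta,\\
\Delta(x_i^+(u))&\equiv x_i^+(u)\otimes1+h_i(u)\otimes x_i^+(u)&&\text{modulo }\textstyle\sum_\beta Y_{-\beta}\otimes Y_{\beta+\alpha_i}.
\end{align*}
\end{proposition}

For a finite-dimensional module $V$, let ${}^tV$ and $V^t$ be the dual space with the action defined through $\mathcal S$ and $\mathcal S^{-1}$, respectively. As for any Hopf algebra, there are isomorphisms, natural in $M$ and $N$,
\begin{equation}\label{adj}
\Hom_Y(V\otimes M,N)\cong\Hom_Y(M,V^t\otimes N),\quad
\Hom_Y(M\otimes V,N)\cong\Hom_Y(M,N\otimes{}^tV).
\end{equation}
The first one sends $f$ to $m\mapsto f(-\otimes m)$.

Let $\mathcal G$ be the multiplicative group of tuples $\gamma=(\gamma_i(u))_{i\in I}$ of series in $1+u^{-1}\C[[u^{-1}]]$. A finite-dimensional module $M$ is the direct sum of the generalized eigenspaces $M_\gamma$ of $H$, where $\gamma_i(u)$ is the eigenvalue of $h_i(u)$. The functor $M\mapsto M_\gamma$ is exact. We call $\gamma$ an \emph{$\ell$-weight} of $M$ if $M_\gamma\neq0$. A \emph{highest weight vector} is an eigenvector of $H$ killed by all $x^+_{i,r}$, and a \emph{highest weight module} is a module generated by such a vector.

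Let $\varpi_{i,a}\in\mathcal G$ have $i$-th component $(u-a+d_i)/(u-a)$ and all other components $1$. These elements are multiplicatively independent, because a periodic rational function is constant. A product $\pi$ of them, with nonnegative exponents, is called \emph{dominant}. Equivalently, $\pi_i(u)=P_i(u+d_i)/P_i(u)$ for monic polynomials $P_i$, the Drinfeld polynomials of $\pi$.

\begin{theorem}[\cite{Dr}]\label{drinfeld}
Each finite-dimensional irreducible $Y$-module is a highest weight module. The irreducible module with highest $\ell$-weight $\pi$ is finite-dimensional exactly when $\pi$ is dominant.
\end{theorem}

The fundamental representation $V_a(\omega_i)$ is the irreducible module with highest $\ell$-weight $\varpi_{i,a}$. It is the pullback of $V_0(\omega_i)$ by $\tau_a$.

\begin{definition}[\cite{TG}]
For dominant $\pi$, the local Weyl module $W(\pi)$ is generated by a vector $w_\pi$ subject to
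$$x^+_{i,r}w_\pi=0,\qquad h_i(u)w_\pi=\pi_i(u)w_\pi,\qquad (x^-_{i,0})^{\deg P_i+1}w_\pi=0.$$
\end{definition}

In a finite-dimensional module, the last relation follows from the others by the theory of $\mathfrak{sl}_2$. Hence any highest weight vector of $\ell$-weight $\pi$ in such a module is the image of $w_\pi$ under a unique homomorphism. The next fact is elementary; we recall the argument of \cite{CP4,TG}.

\begin{proposition}\label{finite}
The module $W(\pi)$ is finite-dimensional, and $W(1)$ is the trivial module.
\end{proposition}
\begin{proof}
Let $\lambda$ be the weight of $w_\pi$. The $\g[t]$-module $\operatorname{gr}W(\pi)$ is generated by a vector $v$ of weight $\lambda$ which is killed by $\mathfrak n^+[t]$ and $t\mathfrak h[t]$ and spans a finite-dimensional $\g$-module under $U(\g)$. So it is a sum of finite-dimensional $\g$-modules with weights at most $\lambda$, and it has finitely many weights. If $\lambda=0$ the only weight is $0$, which gives the second assertion.

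Let $e,f,h$ be the $\mathfrak{sl}_2$-triple of a positive root and let $n=\lambda(h)$, so that $f^{n+1}v=0$. On a monomial in the $ft^r$ applied to $v$, the element $et$ acts by replacing a pair $ft^r,ft^s$ with $-2ft^{r+s+1}$ and summing over all pairs. Thus $(et)^nf^{n+1}v$ is a nonzero multiple of $(ft^n)v$, which therefore vanishes. Applying $ht^s$ gives $(ft^{n+s})v=0$. Hence, for large $N$, the ideal $t^N\g[t]$ kills $v$ and so the whole module. By the Poincar\'e--Birkhoff--Witt theorem, the weight spaces are finite-dimensional.
\end{proof}

From now on, all modules are finite-dimensional.

\section{The $\ell$-weights of a representation of $\yg$}

In this section, we order the $\ell$-weights and locate the lowest one in a fundamental representation. Define $A_{j,c}\in\mathcal G$ by
$$(A_{j,c})_i(u)=\frac{u-c+(\alpha_i,\alpha_j)/2}{u-c-(\alpha_i,\alpha_j)/2}.$$
Telescoping each component gives
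\begin{equation}\label{A}
A_{j,c}=\varpi_{j,c}\,\varpi_{j,c+d_j}\prod_{i\neq j}\ \prod_{s=1}^{|a_{ij}|}\varpi^{-1}_{i,\;c+d_i(s-|a_{ij}|/2)}.
\end{equation}
Call $\Re(a)-d_i/2$ the \emph{position} of $\varpi_{i,a}$. The first two factors in \eqref{A} have positions $\Re(c)\mp d_j/2$. The positions of the others differ from $\Re(c)$ by at most $d_i(|a_{ij}|-1)/2$. This is less than $d_j/2$, since $d_i|a_{ij}|=\max(d_i,d_j)$ for adjacent nodes. Therefore:
\begin{equation}\label{ends}
\text{in \eqref{A}, $\varpi_{j,c}$ is strictly leftmost and $\varpi_{j,c+d_j}$ is strictly rightmost.}
\end{equation}

\begin{lemma}\label{right}
Let $\beta=\prod A_{j,c}^{n_{j,c}}$ be a finite product whose integer exponents are not all zero. For some $(j,c)$ with $n_{j,c}\neq0$, the exponent of $\varpi_{j,c+d_j}$ in $\beta$ equals $n_{j,c}$.
\end{lemma}
\begin{proof}
Among the pairs with $n_{j,c}\neq0$, choose one for which $\varpi_{j,c+d_j}$ has maximal position. By \eqref{ends}, this element occurs in no other factor of the product.
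\end{proof}

In particular, the $A_{j,c}$ are multiplicatively independent. We obtain a partial order on $\mathcal G$ by writing $\gamma\leq\delta$ when $\delta\gamma^{-1}$ is a product of elements $A_{j,c}$ with nonnegative exponents.

\begin{lemma}\label{shift}
For any module $M$, we have $x^\pm_{j,s}M_\gamma\subseteq\bigoplus_{c\in\C}M_{\gamma A_{j,c}^{\pm1}}$.
\end{lemma}
\begin{proof}
Let $X_s:M_\gamma\to M_\delta$ be a block of $x^\pm_{j,s}$, and suppose that some $X_s$ is nonzero. Choose bases of $M_\gamma$ and $M_\delta$ in which $H$ is upper triangular. Among the entries $(p,q)$ which are nonzero in some $X_s$, take one with $p-q$ maximal, and put $c_s=(X_s)_{pq}$. By maximality, the $(p,q)$ entry of \eqref{hx} reads
$$\delta_i(u)\big((u-b)c_s-c_{s+1}\big)=\gamma_i(u)\big((u+b)c_s-c_{s+1}\big)\qquad\text{for all $i$ and $s$}.$$
Taking $s$ with $c_s\neq0$ and $c=c_{s+1}/c_s$, we get $\delta=\gamma A_{j,c}^{\pm1}$.
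\end{proof}

\begin{corollary}\label{cone}\
\begin{enumerate}
\item[(a)] If $M$ is a highest weight module with highest $\ell$-weight $\pi$, then all its $\ell$-weights are $\leq\pi$ and $\dim M_\pi=1$.
\item[(b)] If a module $M$ has an $\ell$-weight $\geq\gamma$, then it contains a highest weight vector whose $\ell$-weight is dominant and $\geq\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Lemma \ref{shift}, as $Y^-$ generates $M$ from its highest weight vector. For (b), take a maximal $\ell$-weight $\rho\geq\gamma$ and an eigenvector of $H$ in $M_\rho$. It is killed by all $x^+_{j,s}$ by Lemma \ref{shift}, and $\rho$ is dominant by Theorem \ref{drinfeld}.
\end{proof}

By Weyl group symmetry, the lowest weight space of an irreducible module $V$ is a line $\C v^-$. We call its $\ell$-weight the \emph{lowest $\ell$-weight} of $V$.

\begin{lemma}\label{tensor}\
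\begin{enumerate}
\item[(a)] Counted with multiplicity, the $\ell$-weights of $V\otimes M$ are the products of those of $V$ and of $M$. A tensor product of highest weight vectors is a highest weight vector, and the $\ell$-weights multiply.
\item[(b)] Let $V$ be irreducible with lowest $\ell$-weight $\gamma$, and let $M$ be a highest weight module with highest $\ell$-weight $\rho$. If there is a nonzero homomorphism $V\otimes M\to N$, then $\gamma\rho$ is an $\ell$-weight of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $V\otimes M$ by the height of the weight in $M$. By Proposition \ref{Delta}, $h_i(u)$ acts on the associated graded space as $h_i(u)\otimes h_i(u)$. This gives the first assertion of (a), and the second is immediate from the same proposition.

In (b), let $m^+$ be the highest weight vector of $M$. By Proposition \ref{Delta}, the vector $v^-\otimes m^+$ has $\ell$-weight $\gamma\rho$, and $x^+_{i,r}(v\otimes m^+)=x^+_{i,r}v\otimes m^+$ for all $v\in V$. Suppose that a homomorphism $f:V\otimes M\to N$ kills $v^-\otimes m^+$. Since $V=Y^+v^-$, it kills $V\otimes m^+$. The corresponding map $M\to V^t\otimes N$ then kills $m^+$, so $f=0$.
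\end{proof}

\begin{definition}\label{defS}
Write the lowest $\ell$-weight of $V_a(\omega_i)$ as $\varpi_{i,a}\beta_{i,a}^{-1}$. By Corollary \ref{cone}, $\beta_{i,a}$ is a product of elements $A_{j,c}$. For $j\in I$, set
$$S(i,j)=\{c+d_j-a\ |\ A_{j,c}\text{ is a factor of }\beta_{i,a}\}.$$
\end{definition}

The automorphisms $\tau_a$ show that $S(i,j)$ does not depend on $a$. We now relate it to the polynomials used in \cite{TG}. Let $w_0=s_{r_1}\ldots s_{r_p}$ be a reduced expression of the longest element of the Weyl group, and let $\sigma_q=s_{r_{q+1}}\ldots s_{r_p}$ for $0\leq q\leq p$. The weight space of $V_a(\omega_i)$ of weight $\sigma_q\omega_i$ is a line $\C v_q$; let $\gamma^{(q)}$ be its $\ell$-weight. For $q\geq1$, the root $\sigma_q^{-1}\alpha_{r_q}$ is positive, so $\sigma_q\omega_i+\alpha_{r_q}$ is not a weight. Hence $v_q$ is a highest weight vector for $Y_{r_q}$, and
$$h_{r_q}(u)v_q=\frac{Q_q(u+d_{r_q})}{Q_q(u)}\,v_q$$
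for a monic polynomial $Q_q$. Moreover, $v_{q-1}$ is a nonzero multiple of $(x^-_{r_q,0})^{\deg Q_q}v_q$.

\begin{proposition}\label{extremal}\
\begin{enumerate}
\item[(a)] We have $\beta_{i,a}=\prod_{q=1}^p\prod_{Q_q(c)=0}A_{r_q,c}$, where roots are counted with multiplicity.
\item[(b)] Every element of $S(i,j)$ has positive real part.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Fix $q$ and write $j=r_q$, $d=d_j$, $Q=Q_q$ and $m=\deg Q$. We claim that $h_j(u)$ acts on $v_{q-1}$ by $Q(u-d)/Q(u)$. Identifying $Y_j$ with $\ysl$, we may assume for this claim that $d=1$. For each root $c$ of $Q$, the formulas $x_r^\pm\mapsto c^rx^\pm$ and $h_r\mapsto c^rh$ make $\C^2$ a $\ysl$-module with $\ell$-weights $(u-c\pm1)/(u-c)$. By Lemma \ref{tensor}(a), the irreducible quotient of $Y_jv_q$ is a subquotient of the tensor product of these $m$ modules, whose weight space of weight $-m$ is a line of $\ell$-weight $Q(u-1)/Q(u)$. As $v_{q-1}$ has weight $-m$ and nonzero image in that quotient, the claim follows.

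By Lemma \ref{shift}, $\gamma^{(q-1)}=\gamma^{(q)}\prod_{R(c)=0}A_{j,c}^{-1}$ for a monic polynomial $R$. The $j$-th component of this equality gives $R(u+d)/R(u-d)=Q(u+d)/Q(u-d)$, so $R=Q$. Now multiply over $q$.

(b) We claim that each $\varpi_{j,c}$ occurring in some $\gamma^{(q)}$ either equals $\varpi_{i,a}$ or lies strictly to its right. This is clear for $\gamma^{(p)}=\varpi_{i,a}$. To pass from $\gamma^{(q)}$ to $\gamma^{(q-1)}$, we divide by elements $A_{r_q,c}$ whose leftmost factor $\varpi_{r_q,c}$ already occurs in $\gamma^{(q)}$. So the claim follows from \eqref{ends}.

If $A_{j,c}$ is a factor of $\beta_{i,a}$, then $\varpi_{j,c}$ occurs in some $\gamma^{(q)}$ by (a). Either $(j,c)=(i,a)$ and $c+d_j-a=d_i>0$, or $\Re(c+d_j-a)>(3d_j-d_i)/2\geq0$.
\end{proof}

\begin{remark}\label{same}
In the normalization of $\ysl$, the polynomial associated to $Y_{r_q}v_q$ has roots $c/d_{r_q}$, where $Q_q(c)=0$. The hypothesis of \cite[Theorem 5.2]{TG} is that $a_n/d_{r_q}-c/d_{r_q}\neq1$ whenever $m<n$, $r_q=b_n$ and $c$ is a root of the polynomial $Q_q$ of $V_{a_m}(\omega_{b_m})$. By Proposition \ref{extremal}(a), this says exactly that $a_n-a_m\notin S(b_m,b_n)$ for $m<n$.
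\end{remark}

\section{Local Weyl modules of $\yg$ are ordered tensor products}

The following proposition is the inductive step in the proof of the main theorem.

\begin{proposition}\label{key}
Let $V$ be irreducible, with highest $\ell$-weight $\xi$ and lowest $\ell$-weight $\gamma$. Let $\pi'$ be dominant and put $\pi=\xi\pi'$. Suppose that $\pi$ is the only dominant $\rho$ with $\gamma\pi'\leq\rho\leq\pi$. Then $W(\pi)\cong V\otimes W(\pi')$.
\end{proposition}
\begin{proof}
Put $T=V\otimes W(\pi')$. By Lemma \ref{tensor}(a), there is a homomorphism $\varphi:W(\pi)\to T$ sending $w_\pi$ to the tensor product of the highest weight vectors. Let $K$ and $C$ be its kernel and cokernel.

\medskip
Step 1: Neither $K$ nor $C$ has an $\ell$-weight $\geq\gamma\pi'$.

By Corollary \ref{cone}(a) and Lemma \ref{tensor}(a), all $\ell$-weights of $W(\pi)$ and $T$ are $\leq\pi$, and $\pi$ has multiplicity one in both. So all $\ell$-weights of $K$ and $C$ are $<\pi$. If one were $\geq\gamma\pi'$, Corollary \ref{cone}(b) would give a dominant $\rho$ with $\gamma\pi'\leq\rho<\pi$, contrary to the hypothesis.

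\medskip
Step 2: $\varphi$ is surjective.

If $C\neq0$, then Lemma \ref{tensor}(b), applied to $T\to C$, shows that $\gamma\pi'$ is an $\ell$-weight of $C$. This contradicts Step 1.

\medskip
Step 3: $V^t\otimes K$ has no $\ell$-weight $\geq\pi'$.

Otherwise, by Corollary \ref{cone}(b), it contains a highest weight submodule $M$ with highest $\ell$-weight $\rho\geq\pi'$. By \eqref{adj}, the inclusion gives a nonzero map $V\otimes M\to K$. Then $\gamma\rho$ is an $\ell$-weight of $K$ by Lemma \ref{tensor}(b). As $\gamma\rho\geq\gamma\pi'$, this contradicts Step 1.

\medskip
Step 4: $\varphi$ has an inverse.

By Steps 2 and 3, the surjection
$$1\otimes\varphi:V^t\otimes W(\pi)\longrightarrow V^t\otimes T$$
is bijective on the sum of the $\ell$-weight spaces with $\ell$-weight $\geq\pi'$. Let $\iota:W(\pi')\to V^t\otimes T$ correspond to $\operatorname{id}_T$ under \eqref{adj}. Let $y$ be the unique preimage of $\iota(w_{\pi'})$ in $\big(V^t\otimes W(\pi)\big)_{\pi'}$. By Lemma \ref{shift}, the vectors $x^+_{i,r}y$ and the coefficients of $\big(h_i(u)-\pi'_i(u)\big)y$ lie in the above sum. They are killed by $1\otimes\varphi$, so they vanish. Thus $y$ is a highest weight vector of $\ell$-weight $\pi'$.

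Consequently, $w_{\pi'}\mapsto y$ defines a homomorphism $\tilde\iota:W(\pi')\to V^t\otimes W(\pi)$ with $(1\otimes\varphi)\tilde\iota=\iota$. By the naturality of \eqref{adj}, it corresponds to a homomorphism $\psi:T\to W(\pi)$ with $\varphi\psi=\operatorname{id}_T$. In particular, $\psi$ is injective, so it maps the line $T_\pi$ onto $\C w_\pi$. Hence it is also surjective.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be any complex simple Lie algebra. Let $L=V_{a_1}(\omega_{b_1})\otimes\ldots\otimes V_{a_k}(\omega_{b_k})$ and $\pi=\varpi_{b_1,a_1}\ldots\varpi_{b_k,a_k}$. If
\begin{equation}\label{cond}
a_n-a_m\notin S(b_m,b_n)\qquad\text{for all }m<n,
\end{equation}
then $L\cong W(\pi)$; in particular, $L$ is a highest weight representation. Condition \eqref{cond} holds whenever $\Re(a_1)\geq\ldots\geq\Re(a_k)$. Hence every local Weyl module is isomorphic to the tensor product of its fundamental factors, taken in any such order.
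\end{theorem}
\begin{proof}
We use induction on $k$, the case $k=0$ being part of Proposition \ref{finite}. It suffices to verify the hypothesis of Proposition \ref{key} for $V=V_{a_1}(\omega_{b_1})$ and $\pi'=\pi\varpi_{b_1,a_1}^{-1}$. Here $\gamma\pi'=\pi\beta_{b_1,a_1}^{-1}$.

Suppose that $\rho$ is dominant and $\pi\beta_{b_1,a_1}^{-1}\leq\rho<\pi$. Then $\pi=\rho\beta$, where $\beta$ is a nonempty subproduct of $\beta_{b_1,a_1}$. By Lemma \ref{right}, there is a factor $A_{j,c}$ of $\beta$ such that $\varpi_{j,c+d_j}$ has positive exponent in $\beta$, and hence in $\pi$. So $(j,c+d_j)=(b_n,a_n)$ for some $n$, and $a_n-a_1\in S(b_1,b_n)$. For $n>1$ this contradicts \eqref{cond}, and for $n=1$ it contradicts Proposition \ref{extremal}(b). Therefore $L\cong V\otimes W(\pi')\cong W(\pi)$.

The assertion about real parts also follows from Proposition \ref{extremal}(b).
\end{proof}

In view of Remark \ref{same}, this proves Theorems 5.2 and 5.24 of \cite{TG}, the latter without the assumption that $\g$ is classical.

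\section{The cyclicity condition when $\g$ is classical}

Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$, and put $\kappa=\frac12h^\vee\max_id_i$, where $h^\vee$ is the dual Coxeter number. Thus $2\kappa$ equals $l+1$, $4l-2$, $2l+2$ and $2l-2$ in types $A_l$, $B_l$, $C_l$ and $D_l$. We need one more standard fact.

\begin{proposition}[Corollary 3.6, \cite{CP3}; see \cite{GW} for this normalization]\label{dual}
We have $V_a(\omega_i)^t\cong V_{a+\kappa}(\omega_{i^*})$ and ${}^tV_a(\omega_i)\cong V_{a-\kappa}(\omega_{i^*})$.
\end{proposition}

Applying Lemma \ref{tensor}(b) to the evaluation map $V\otimes V^t\to\C$, we find that the lowest $\ell$-weight of $V_0(\omega_i)$ is $\varpi_{i^*,\kappa}^{-1}$. That is, $\beta_{i,0}=\varpi_{i,0}\varpi_{i^*,\kappa}$.

Fix $i$, and let Laurent polynomials $B_j=\sum_sn_{j,s}z^s$ $(j\in I)$ encode the product $\prod_{j,s}A_{j,(s-d_i)/2}^{n_{j,s}}$. Write $[n]=(z^n-z^{-n})/(z-z^{-1})$. Record $\varpi_{j,e}$ as $z^{2e+d_i-d_j}$ in the $j$-th coordinate. By \eqref{A}, the product equals $\beta_{i,0}$ if and only if
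\begin{equation}\label{system}
(z^{d_j}+z^{-d_j})B_j-\sum_{j'\neq j}[-a_{jj'}]B_{j'}=\delta_{j,i}+\delta_{j,i^*}z^{2\kappa}\qquad(j\in I).
\end{equation}
The solution is unique by Lemma \ref{right}, and
\begin{equation}\label{read}
S(i,j)=\{(s-d_i)/2+d_j\ |\ z^s\text{ occurs in }B_j\}.
\end{equation}
The system is invariant under $(i,j)\mapsto(i^*,j^*)$, so $S(i^*,j^*)=S(i,j)$.

\begin{theorem}\label{explicit}
Put $\mu=\min(i,j)$. The sets $S(i,j)$ consist of the following numbers, where $0\leq r<\mu$ unless another range is given. The root $\alpha_l$ is short in type $B_l$ and long in type $C_l$, and $l-1,l$ are the spin nodes in type $D_l$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}\hline
Type&Nodes&Elements of $S(i,j)$\\\hline
$A_l$&all&$\frac{|i-j|}2+1+r$,\quad $0\leq r<\min(i,j,i^*,j^*)$\\\hline
$B_l$&$i,j<l$&$|i-j|+2+2r$,\quad $2l-i-j+1+2r$\\
&$j<i=l$&$l-j+2+2r$\\
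&$i<j=l$&$l-i+2r$,\quad $l-i+1+2r$\\
&$i=j=l$&$1+2r$\\\hline
$C_l$&$i,j<l$&$\frac{|i-j|}2+1+r$,\quad $l+2-\frac{i+j}2+r$\\
&$j<i=l$&$\frac{l-j+1}2+r$,\quad $\frac{l-j+3}2+r$\\
&$i<j=l$&$\frac{l-i+5}2+r$\\
&$i=j=l$&$2+r$\\\hline
$D_l$&no spin node&$\frac{|i-j|}2+1+r$,\quad $l-\frac{i+j}2+r$\\
&exactly one spin node&$\frac{l+1-\mu}2+r$\\
&$i=j$, spin&the odd integers in $[1,l-1]$\\
&$i\neq j$, both spin&the even integers in $[2,l-1]$\\\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
We solve \eqref{system}; the table is then read off from \eqref{read}. Put $\nu=\max(i,j)$. As functions of $j$, the expressions $[j]$ and $z^{\pm\nu}[\mu]$ vanish at $j=0$. The operator $f_j\mapsto[2]f_j-f_{j-1}-f_{j+1}$ sends the first to $0$ and the other two to $\delta_{j,i}$. This takes care of the equations along the chain of the Dynkin diagram, so only its end needs attention.

\emph{Type $A_l$.} The expression $z^\nu[\mu]+z^{l+1-\max(i^*,j)}[\min(i^*,j)]-z^i[j]$ vanishes at $j=l+1$, so it equals $B_j$. For $j\leq i$ it reduces to $z^{|i-j|+n}[n]$, where $n=\min(i,j,i^*,j^*)$. The same formula holds for $j\geq i$ by the symmetry $(i,j)\mapsto(i^*,j^*)$.

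\emph{Type $B_l$.} Let $[n]_2$ be $[n]$ with $z$ replaced by $z^2$. Take $B_j=(z^{2\nu}+z^{4l-2-2\nu})[\mu]_2$ if $i<l$, and $B_j=z^{2l-1}[j]_2$ if $i=l$. The left side of the last equation is $[2](B_l-B_{l-1})$. It vanishes for $i<l$. For $i=l$, use $[2]([l]_2-[l-1]_2)=z^{2l-1}+z^{1-2l}$.

\emph{Type $C_l$.} Take $B_j=(z^\nu+z^{2l+2-\nu})[\mu]$ for $j<l$, and $B_l=z^{l+1}[i]$. At $j=l$ the first formula gives $[2]B_l$, as equation $l-1$ requires. The left side of the last equation is $(z^2+z^{-2})B_l-B_{l-1}$. It vanishes for $i<l$. For $i=l$, use $(z^2+z^{-2})[l]-[2][l-1]=z^{l+1}+z^{-l-1}$.

\emph{Type $D_l$.} If $i\leq l-2$, take $B_j=(z^\nu+z^{2l-2-\nu})[\mu]$ for $j\leq l-2$, and $B_{l-1}=B_l=z^{l-1}[i]$. If $i$ is a spin node, take $B_j=z^{l-1}[j]$ for $j\leq l-2$, and assign the terms of $z+z^3+\ldots+z^{2l-3}$ alternately to $B_i$ and to the other spin node. In both cases, the formula for the chain gives $B_{l-1}+B_l$ at $j=l-1$, as equation $l-2$ requires. The last two equations have left side $[2]B_j-B_{l-2}$. This vanishes in the first case. In the second, $B_{l-2}=z^2+z^4+\ldots+z^{2l-4}$, which leaves $\delta_{j,i}+\delta_{j,i^*}z^{2l-2}$ because $i^*=i$ exactly when $l$ is even.
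\end{proof}

\begin{corollary}\label{irr}
For any $\g$, if $a_n-a_m\notin S(b_m,b_n)$ for all $m\neq n$, then $L$ is irreducible.
\end{corollary}
\begin{proof}
Taking duals reverses the order of the factors. By Proposition \ref{dual}, the equality $S(i^*,j^*)=S(i,j)$ and Theorem \ref{main}, both $L$ and ${}^tL$ are highest weight modules. A proper submodule $U$ of $L$ misses the highest weight line, hence also the lowest one. The annihilator of $U$ then contains the highest weight line of ${}^tL$, so $U=0$.
\end{proof}

In type $A$ the converse holds, for the reason given in \cite{TG}. If $L$ is irreducible, so is each reordering of $L$, since it has the same dimension and has $L$ as a subquotient. Then any product of two factors is irreducible, whereas $V_a(\omega_i)\otimes V_{a'}(\omega_j)$ is reducible for $a'-a\in S(i,j)$ by \cite[Theorem 6.2]{CP3}.

\begin{remark}\label{compare}
Our table agrees with \cite[Theorem 5.17]{TG} (arXiv version) except in two places. In type $A$ with $i>j$, our set is contained in the printed one, so our statement implies theirs. In type $B$ with $i<j=l$, the printed set has $r$ in place of $2r$. This appears to be a misprint, and the statement is false without the correction, as we now show.

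Let $l\geq3$ and $i=l-1$, so that the printed set is $\{1,\ldots,l\}$. Let $v$ and $v'$ be the highest weight vectors of $V_0(\omega_l)$ and $V_{-1}(\omega_l)$, and put $y=x^-_{l,0}v\otimes v'-v\otimes x^-_{l,0}v'$. By Proposition \ref{Delta},
$$x_l^+(u)y=\Big(\frac1u-\frac{u+1}{u}\cdot\frac1{u+1}\Big)v\otimes v'=0.$$
So $y$ spans the space of vectors of its weight killed by all $x^+_{j,s}$. This space is stable under $H$ by \eqref{hx}, so $y$ is a highest weight vector. Its $\ell$-weight is dominant and has the form $\varpi_{l,0}\varpi_{l,-1}A_{l,c}^{-1}$, hence equals $\varpi_{l-1,0}$. By Theorem \ref{main}, we get a nonzero map $V_0(\omega_{l-1})\to V_0(\omega_l)\otimes V_{-1}(\omega_l)$. Since $\kappa=2l-1$, Proposition \ref{dual} and \eqref{adj} turn it into a nonzero map
$$V_0(\omega_{l-1})\otimes V_{2l-2}(\omega_l)\longrightarrow V_0(\omega_l).$$
This map kills the highest weight line. Its source is therefore not a highest weight module, although $2l-2\notin\{1,\ldots,l\}$.
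\end{remark}

We end with two comments. First, Theorem \ref{main} also applies to arbitrary irreducible factors. If $a'-a\notin S(i,j)$ whenever $\varpi_{i,a}$ occurs in $\pi$ and $\varpi_{j,a'}$ occurs in $\pi'$, then it gives $W(\pi)\otimes W(\pi')\cong W(\pi\pi')$. Passing to irreducible quotients yields the cyclicity criterion of \cite{GW,Ta}. Second, the formula $\dim W(\pi)=\prod_n\dim V_{a_n}(\omega_{b_n})$ is here a consequence of the theorem. We neither use nor reprove the corresponding formula for current algebras.

\end{document}
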